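# Generic sparse signals are determined by their Fourier magnitudes up to sparsity N/2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bendory and Edidin conjectured that a generic real $K$-sparse signal on $\mathbb Z_N$ is determined by its Fourier magnitudes if $K\le N/2$ and its support has more than $K$ differences up to sign. We prove the conjecture for every prime $N$ and disprove it for every composite $N\ge50$. For arbitrary $N$, we prove that its conclusion holds for all but a fraction $O(\log^3K/K)$ of the supports of each size $K\le N/2$. The bound $N/2$ is exact.

## 1. Introduction

Put $\zeta=e^{2\pi i/N}$ and $\hat x(j)=\sum_{s\in\mathbb Z_N}x_s\zeta^{js}$. *Crystallographic phase retrieval* asks for a sparse real signal $x$, given $|\hat x|$. The data are unchanged by the *trivial transformations* $x\mapsto(\pm x_{a\pm s})_s$.

Write $\mathbb R^S$ and $\mathbb C^S$ for the spaces of signals supported in $S\subset\mathbb Z_N$. "Generic" means outside a proper algebraic subset. Call a $K$-element set $S$ **identifiable** if, for generic $x\in\mathbb R^S$, every real $y$ with at most $K$ nonzero entries and $|\hat y|=|\hat x|$ is a trivial transform of $x$. The support of $y$ is arbitrary. Let $\delta(S)$ be the number of elements of $S-S$ modulo sign.

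Bendory and Edidin [2, 3] predicted that almost all $K$-sparse signals are recoverable when $K\le N/2$. Their precise statement is the following.

**Conjecture.** If $|S|\le N/2$ and $\delta(S)>|S|$, then $S$ is identifiable.

### Previous results

- Small cases were checked by computer [2].
- For oversampled (aperiodic) data, uniqueness theorems were proved by Ranieri et al. [9] and by Jaganathan, Oymak and Hassibi [8].
- Ghosh and Rigollet [6] treated supports without repeated differences, which forces $K=O(\sqrt N)$. They also proved local uniqueness among symmetric signals for $K$ up to $N/\log^5N$.
- Edidin and Suresh [5] reached $K\le N/2$ for sparsity in a *generic basis*. This does not cover the standard basis.
- Zhang and Zhang [12] proved generic *local* stability on a *known* random support for $K=O(N^{1-\varepsilon})$, in any dimension. They also proved global stability for nonnegative signals on a known support of size $O(\sqrt N)$.

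### New results

**Theorem 1.** For all $K\ge2$ and $N\ge2K$, a uniformly random $K$-element subset of $\mathbb Z_N$ fails to be identifiable with probability $O(\log^3K/K)$. For $3\le K\le N/2$, this probability is also $O(N^{-1/7}\log^3N)$. The implied constants are absolute.

**Theorem 2.** If $N$ is prime, every $S$ with $\delta(S)>|S|$ is identifiable.

**Theorem 3.** (i) The conjecture is false for every composite $N\ge50$.

(ii) If $|S|>N/2$ and no reflection or nonzero translation preserves $S$, then $S$ is not identifiable.

**Corollary 4.** Let the entries of $x$ be independent with law $(1-\rho)\delta_0+\rho\nu$, where $\nu$ is absolutely continuous, and let $N\to\infty$. If $0<\rho<1/2$, then with probability tending to one every sparsest real solution of $|\hat y|=|\hat x|$ is a trivial transform of $x$. If $\rho>1/2$, every measurable decoder fails with probability tending to one.

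### Method

One step of our proof parallels an idea of Stotz, Riegler and Bölcskei [10]. They show that a set of small dimension misses the null space of a matrix even when one block of the matrix is frozen. Their proof multiplies a covering number by the probability of hitting one cell. Applied to one signal at a time, it gives almost sure recovery as soon as the measurements outnumber the dimension.

Here the measurements are deterministic, so the randomness must come from the support. Lemma 6 is a loose finite analogue that borrows their use of a frozen block. We freeze all but $O(\log K)$ roots of a polynomial attached to $S$, and a covering count shows that its coefficients avoid any given low-dimensional variety.

We combine this with the stress matrices of rigidity theory [4, 7] and a descent that removes one frequency at a time. Theorem 2 uses reduction modulo $N$ in place of randomness.

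## 2. Preliminaries

In Sections 2–7, $|S|=K\le N/2$. For complex signals define
$$B(x,v)(j)=\tfrac12\big(\hat x(j)\hat v(-j)+\hat x(-j)\hat v(j)\big),\qquad \Phi(x)=B(x,x).$$
The map $B$ is symmetric and bilinear, with real coefficients. For real $x$ we have $\Phi(x)=|\hat x|^2$. For subspaces $W,W'$, let $B(W,W')$ be the span of the values. Let $V_S$ be the Zariski closure of $\Phi(\mathbb C^S)$. Call $T$ *equivalent* to $S$ if it is a translate of $S$ or of $-S$.

**Lemma 5.** The set $S$ is identifiable if both of the following hold.

1. For generic $x\in\mathbb C^S$, every $y\in\mathbb C^S$ with $\Phi(y)=\Phi(x)$ is a trivial transform of $x$.
2. Every $K$-element set $T$ with $V_T=V_S$ is equivalent to $S$.

*Proof.* By condition 1, $\dim V_S=K$. Each $V_T$ with $|T|=K$ is irreducible of dimension at most $K$. So if $V_T\ne V_S$, then $\Phi(x)\notin V_T$ for generic $x\in\mathbb R^S$. If $V_T=V_S$, condition 2 moves any competitor supported in $T$ into $\mathbb R^S$, and condition 1 applies. ∎

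**Stresses.** A linear functional $c$ on $\mathbb C^{\mathbb Z_N}$ defines a symmetric $S\times S$ matrix $C$ by $v^{\mathsf T}Cx=c(B(x,v))$. The matrices that arise are exactly $(\gamma(s-s'))_{s,s'\in S}$ with $\gamma$ an even function. They form a space of dimension $\delta(S)$. Call $C$ a *stress* of $x$ if $Cx=0$.

For generic $x\in\mathbb C^S$, the tangent space of $V_S$ at $\Phi(x)$ is $B(x,\mathbb C^S)$. If $y\in\mathbb C^S$ and $\Phi(y)=\Phi(x)$, this space contains $B(y,\mathbb C^S)$. This gives Connelly's observation [4]:
$$\text{for generic }x,\text{ the fibre of }\Phi|_{\mathbb C^S}\text{ through }x\text{ lies in the kernel of every stress of }x.\tag{1}$$

**A basis of shifts.** Put $n=N-K$ and
$$Q(z)=\prod_{s\notin S}(1-\zeta^sz)=\sum_{k=0}^nq_kz^k .$$
Set $q_k=0$ for $n<k<N$, and extend $N$-periodically. Then
$$q_0=1,\qquad |q_n|=1,\qquad \bar q_k=q_{n-k}/q_n.\tag{2}$$

Define $g_b$ by $\hat g_b(j)=q_{j-b}$. Fourier inversion gives $g_b(s)=N^{-1}\zeta^{-bs}Q(\zeta^{-s})$, so $g_b$ has support exactly $S$. By Vandermonde's determinant, any $K$ consecutive $g_b$ form a basis of $\mathbb C^S$, and any $K$ consecutive Fourier coefficients are coordinates on $\mathbb C^S$.

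Since $\hat g_b$ vanishes on $[b-K+1,b-1]$, every integer interval $[a,a']$ with at most $K$ elements satisfies
$$\{x\in\mathbb C^S:\hat x=0\text{ on }[a,a']\}=\langle g_{a'+1},\dots,g_{a+K-1}\rangle.\tag{3}$$

We write $q'_k$ for the coefficients attached to a second $K$-element set $T$. Since $\prod_{s\in S}(1-\zeta^sz)\equiv1/Q(z)\pmod{z^{K+1}}$,
$$q'_k=\mu^kq_k\ \ (0\le k\le K)\quad\Longrightarrow\quad T\text{ is a translate of }S.\tag{4}$$

## 3. Random supports avoid small varieties

**Lemma 6.** Let $Y\subset\mathbb C^w$ be an algebraic cone of codimension at least $c$. If $S$ is uniformly random and $k_1,\dots,k_w\in[0,n]$ are distinct, then
$$\mathbb P\big[(q_{k_1},\dots,q_{k_w})\in Y\big]\le C_Y(\log K/K)^c,$$
where $C_Y$ does not depend on $N$, $K$ or the $k_i$.

*Proof.* We may assume $K$ is large. Enlarging $Y$, we may assume it has codimension $c$ and is defined by $c$ forms, of degree at most $d$, say.

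Let $r=\lceil A\log K\rceil$, where $A$ is large in terms of $w$ and $c$. Generate $S$ by choosing a uniform set $S^+$ of size $K+r$ and deleting a uniform sequence of distinct elements $t_1,\dots,t_r$. Then $Q=Q^+f$, where $Q^+$ is the polynomial of $S^+$ and $f=\prod_i(1-\zeta^{t_i}z)$.

For any polynomial $f$ of degree at most $r$, let $\Lambda f\in\mathbb C^w$ list the coefficients of $Q^+f$ at $k_1,\dots,k_w$.

*Step 1: $\Lambda$ is onto with probability at least $1-K^{-c}$.* Let $I=[n+1,N-1]$. The coefficient sequences of the products $Q^+f$ are exactly the transforms $\hat x$ of those $x\in\mathbb C^{S^+}$ with $\hat x|_I=0$. Let $H$ be the span of the characters $s\mapsto\zeta^{js}$ with $j\in I\cup\{k_1,\dots,k_w\}$. If $\Lambda$ is not onto, some nonzero $h\in H$ vanishes on $S^+$.

These frequencies omit a run of at least $(n+1-w)/(w+1)\ge\theta N$ consecutive residues, where $\theta=1/(4w+4)$. By Vandermonde's determinant, each nonzero $h\in H$ therefore has at least $\theta N$ nonzero values.

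Reveal $S^+$ one point at a time. The functions in $H$ vanishing at the first $K-1$ points form a space of dimension $w$, because $I$ is an interval with $K-1$ elements. While this dimension is positive, each further point lowers it with conditional probability at least $\theta$. So it remains positive with probability at most $w(1-\theta)^{\lfloor r/w\rfloor}\le K^{-c}$.

*Step 2: the covering count.* Freeze a set $S^+$ for which $\Lambda$ is onto. The cone $\Lambda^{-1}Y$ has codimension $c$, and its slice by $f(0)=1$ has codimension at least $c$ in that hyperplane. The map $(z_1,\dots,z_r)\mapsto\prod(1-z_iz)$ is finite. So the preimage $Y'\subset\mathbb C^r$ of the slice is empty or has pure dimension $r-c$. By Bézout's theorem, $\deg Y'\le(dr)^c$.

A variety of pure dimension $e$ and degree $\Delta$ has at most $\Delta|G|^e$ points in a grid $G^r$. This Schwartz–Zippel bound follows by induction on $e$, slicing each component along a nonconstant coordinate.

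Take $G=\{\zeta^s:s\in S^+\}$. Then $Y'$ contains at most $(dr)^c(K+r)^{r-c}$ grid points. Since $r^2=o(K)$, each of them equals $(\zeta^{t_i})_i$ with probability at most $2(K+r)^{-r}$. The product of these two bounds is at most $2(dr/K)^c$. ∎

## 4. Regular supports

In Sections 4–6, $K$ exceeds a large absolute constant, except in Lemma 11. Define
$$E_m=E_m(S)=\{x\in\mathbb C^S:\hat x(j)=0\text{ for }|j|<m\},\qquad m_*=\lfloor (K-3)/2\rfloor .$$
Thus $E_0=\mathbb C^S$, and $E_m=\langle g_m,\dots,g_{K-m}\rangle$ for $1\le m\le m_*+1$. These spaces are closed under conjugation, and $E_{m_*}$ has dimension 4 or 5.

In this section and the next, for a given $m$ we write
$$b=K-m-1,\qquad D=N-2b\ge 2m+2.$$
Let $\mathcal I=[0,K]\cup[n-K,n]$ and $u_k=q_{k+1}/q_k$. Call $S$ **regular** if the following hold.

- **(R1)** $q_k\ne0$ for all $k\in\mathcal I$.
- **(R2)** No two distinct blocks of four consecutive coefficients with indices in $\mathcal I$ are proportional.
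- **(R3)** For $160\le m\le m_*$, the linear map induced by $B$ on $\operatorname{Sym}^2\langle g_{b-3},\dots,g_{b+1}\rangle$ is injective.
- **(R4)** For $0\le m<160$, the map $B(g_b,\cdot)$ is injective on $E_m$.
- **(R5)** $|u_0|^2\ne2$ and $\bar u_0(u_0-u_1)\ne1$.

Under (R1), for $m+1\le j\le b-1$ we have $\hat g_b(j)=0$ and $\hat g_b(-j)=q_{N-b-j}\ne0$. Hence
$$B(g_b,v)=0\quad\Longrightarrow\quad\hat v=0\text{ on }[m+1,b-1].\tag{5}$$

**Proposition 7.** A uniformly random $S$ is regular with probability $1-O(\log^3K/K)$.

*Proof.* We apply Lemma 6 repeatedly. Up to renaming variables, only finitely many cones occur, so the constants are absolute. Put $\eta=\log K/K$. After treating (R1), we work on the event that it holds.

*(R1).* By (2), $q_k=0$ forces $q_{n-k}=0$. This condition has codimension two unless $k=n/2$. The total failure probability is $O(K\eta^2+\eta)$.

*(R2).* If blocks starting at $k<k'$ are proportional, then $q_{k'+i}=q_{k+i}q_{k'}/q_k$ for $i=1,2,3$. These equations successively determine three coefficients from those of smaller index, even if the blocks overlap. The closure of their set of solutions with nonzero entries is a cone of codimension three. The total is $O(K^2\eta^3)$.

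*(R3).* Use the frequencies $j=b+k$ with $k=5,10,\dots,150$. For $-1\le i\le3$,
$$\hat g_{b-i}(j)=q_{k+i},\qquad \hat g_{b-i}(-j)=q_{D-k+i}.$$
Since $322\le D\le n$, these 300 indices are distinct and lie in $[0,n]$.

Products of two linear forms span the 15-dimensional space of quadratic forms in five variables. So any 15 of our frequencies give a determinant that is a nonzero form in the $q$'s. Failure of (R3) at $m$ makes two such forms in disjoint variables vanish, which has codimension two. The total is $O(K\eta^2)$.

*(R4).* Suppose $v\in E_m$ and $B(g_b,v)=0$. By (5) and (3), $v=\sum_{i=0}^{2m+1}f_ig_{b+i}$. For $m\ge1$, the conditions $\hat v(j)=0$ for $|j|<m$ say that $f_i=f_{2m+1}\phi_i$ for $i\ge2$, where
$$\phi_{2m+1}+\phi_{2m}z+\dots+\phi_2z^{2m-1}\equiv\frac{q_n}{q_n+q_{n-1}z+\cdots}\pmod{z^{2m}}.$$
So $v$ lies in the span of $g_b$, $g_{b+1}$ and, if $m\ge1$, the vector $\sum_{i\ge2}\phi_ig_{b+i}$.

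Evaluate $B(g_b,\cdot)$ on these two or three vectors at the frequencies $b+k$, with $k\in\{0,1\}$ or $k\in\{0,1,2\}$ respectively. We claim that the resulting determinant is not identically zero when the $q$'s with indices in $[0,n]$ are treated as independent variables. We have
$$2B(g_b,g_{b+i})(b+k)=q_kq_{D-k-i}+q_{D-k}q_{k-i}.\tag{6}$$
All indices in (6) are at most $D<n-2m$, and the coefficients with negative index are zero. Also $\phi_{2m+1}=1$, while $\phi_2,\dots,\phi_{2m}$ take arbitrary values as $q_{n-1},\dots,q_{n-2m+1}$ vary.

For $m\ge1$ it therefore suffices to consider the coefficient of $\phi_2$. In both cases we need the square matrix (6), with $i$ in the same range as $k$, to be nonsingular for some values of the variables. Set all the variables in it equal to 1. Its entries become 2 for $k\ge i$ and 1 for $k<i$, and its determinant is 2. This proves the claim.

After clearing a power of $q_n$, failure of (R4) at $m$ is the vanishing of a nonzero form. The total is $O(\eta)$.

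*(R5).* Since $\bar u_0=q_{n-1}/q_n$, each excluded equality is the vanishing of a nonzero form in $q_0,q_1,q_2,q_{n-1},q_n$. The total is $O(\eta)$. ∎

## 5. Recovery on a known support

**Lemma 8.** If $S$ is regular and $0\le m<m_*$, then $B(x,\cdot)$ is injective on $E_m$ for generic $x\in E_{m+1}$.

*Proof.* It suffices to find one such $x$. For $m<160$, take $x=g_b$ and use (R4). Otherwise put
$$X=\langle g_{b-3},\dots,g_b\rangle\subset E_{m+1},\qquad X^+=X+\langle g_{b+1}\rangle ,$$
and suppose that $B(x,\cdot)$ has a nonzero kernel on $E_m$ for every $x\in X$.

For generic $x\in X$ and $m+1\le j\le b-4$, we have $\hat x(j)=0\ne\hat x(-j)$. So the kernel lies in
$$Z=\{v\in E_m:\hat v=0\text{ on }[m+1,b-4]\}.$$
By (3), $X^+=\{v\in Z:\hat v(m)=0\}$. By (R3), $B(x,\cdot)$ is injective on $X^+$. Hence $Z=X^+\oplus\langle v^*\rangle$ for some $v^*$, and for generic $x\in X$ there is $a_x\in X^+$ with $B(x,v^*)=B(x,a_x)$.

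Take generic $x,x'\in X$. By (R3), for all but finitely many $\lambda$ the following identity holds in the symmetric algebra of $X^+$:
$$x\,(a_x-a_{x'})=(x+\lambda x')(a_{x+\lambda x'}-a_{x'}).$$
Unique factorization forces $a_x=a_{x'}$. Thus the nonzero vector $w=v^*-a_x$ satisfies $B(X,w)=0$.

By (5), $\hat w=0$ on $[m+1,b-1]$. For $b\le j\le m+K$, put $k=j-b$ and $k'=N-j-b$. Then
$$q_{k+i}\,\hat w(-j)+q_{k'+i}\,\hat w(j)=0\qquad(0\le i\le3).$$
Since $m\le(K-5)/2$, we have $[k,k+3]\subset[0,K]$ and $[k',k'+3]\subset[n-K,n]$. If $k\ne k'$, then (R2) gives $\hat w(j)=0$. If $k=k'$, then $j=N/2$ and (R1) gives the same conclusion.

So $\hat w$ has $K$ consecutive zeros. Hence $w=0$, a contradiction. ∎

Call a conjugation-invariant space $E$ **ruled** if, for some $r\ge2$, every real $x\in E$ lies in an $r$-dimensional space $W\subset E$ of real vectors with $\dim B(W,W)\le r$. By compactness of the Grassmannian, it suffices to check this for a dense set of real $x$.

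The next lemma is a form of the classical linearity of contact loci; compare [7].

**Lemma 9.** If $\mathbb C^S$ is not ruled, the generic fibre of $\Phi|_{\mathbb C^S}$ is $\{\pm x\}$.

*Proof.* Over the open set where $B(x,\cdot)$ has maximal rank, the pairs $(x,C)$ with $C$ a stress of $x$ form a vector bundle $\mathcal M$, defined over $\mathbb R$. Let $r\ge1$ be the minimum of $\dim\ker C$ on $\mathcal M$. If $r=1$, the conclusion follows from (1). So suppose $r\ge2$.

A generic real $x$ has a real stress $C$ whose real kernel $W$ has dimension $r$. We show that $B(W,W)\subset B(x,W)$, which makes $\mathbb C^S$ ruled.

Let a real functional, with matrix $C'$, annihilate $B(x,W)$. Then $C'x\perp W$, so $C'x+Cx'=0$ for some $x'$. Thus $(x',C')$ is tangent to $\mathcal M$. Indeed, $x'$ lifts to some tangent vector $(x',C'')$, and $C'-C''$ is then a stress of $x$.

Choose a real curve in $\mathcal M$ with velocity $(x',C')$. Near its starting point, $\ker C(\tau)$ has constant dimension $r$. So each $w_1\in W$ extends to a smooth kernel vector $w_1(\tau)$. Differentiating $C(\tau)w_1(\tau)=0$ and pairing with $w_2\in W$ gives $w_2^{\mathsf T}C'w_1=0$. The functional therefore annihilates $B(W,W)$. ∎

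**Proposition 10.** If $S$ is regular, the generic fibre of $\Phi|_{\mathbb C^S}$ is $\{\pm x\}$.

*Proof.* Suppose $E_m$ is ruled, with $m<m_*$. Take a generic real $x\in E_{m+1}$ and a space $W\subset E_m$ through $x$ as in the definition. By Lemma 8, $\dim B(x,W)=r$. Hence $B(W,W)=B(x,W)$.

Every element of $B(x,W)$ vanishes at frequency $m$. So $|\hat w(m)|^2=0$ for all $w\in W$, that is, $W\subset E_{m+1}$. Thus $E_{m+1}$ is ruled.

However, $E_{m_*}$ is not ruled. By (R3), each $r$-dimensional $W\subset E_{m_*}$ with $r\ge2$ has $\dim B(W,W)=r(r+1)/2>r$. So $E_0$ is not ruled, and Lemma 9 applies. ∎

## 6. Recovery of the support

The following lemma holds for all $2\le K\le N/2$, and will be used again in Section 7.

**Lemma 11.** Assume (R1), let $2b\equiv K-1\pmod N$, and put $X(S)=\langle g_b,g_{b+1}\rangle$. Suppose $|T|=K$ and $L:X(T)\to X(S)$ is linear with $\Phi\circ L=\Phi$. Then $L$ is the restriction of a trivial transformation carrying $T$ to $S$.

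*Proof.* For $x=\xi g_b+\eta g_{b+1}$,
$$\Phi(x)(b+k)=(\xi q_k+\eta q_{k-1})(\xi q_{n+1-k}+\eta q_{n-k}).$$
At $k=0$ this is $q_n\xi\eta$. So $L$ is invertible and is diagonal or antidiagonal. Reflection exchanges the two coordinate lines $\hat x(\pm b)=0$. After reflecting $T$ if necessary, $L=\operatorname{diag}(\alpha,\beta)$.

Compare the coefficients of $\xi\eta$, using induction on $k$, and then the coefficients of $\xi^2$. This gives
$$q'_kq'_{n-k}=\alpha\beta\,q_kq_{n-k},\qquad q'_kq'_{n+1-k}=\alpha^2q_kq_{n+1-k}.$$
Divide the second identity at $k$ by the first at $k-1$. We get $q'_k/q'_{k-1}=(\alpha/\beta)\,q_k/q_{k-1}$ for $1\le k\le K$. By (4), $T$ is a translate of $S$.

Translations preserve the coordinate lines, so we may now assume $T=S$ with $L$ still diagonal. The same identities give $\alpha\beta=\alpha/\beta=1$. Hence $L=\pm\mathrm{id}$. ∎

**Proposition 12.** If $S$ is regular, $|T|=K$ and $V_T=V_S$, then $T$ is equivalent to $S$.

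*Proof. Step 1: $\Phi(\mathbb R^T)\subset\Phi(\mathbb R^S)$.* For generic $y\in\mathbb R^T$, Proposition 10 shows that the preimage of $\Phi(y)$ in $\mathbb C^S$ is a pair $\{\pm x\}$. Hence $\bar x=\pm x$. A purely imaginary $x$ would give $\Phi(x)\le0$, so $x$ is real. By Parseval's identity $\Phi(\mathbb R^S)$ is closed, and the inclusion follows.

*Step 2: a linear map.* If $y\in E_{m_*}(T)$ is real, its real preimage $x$ lies in $E_{m_*}(S)$. By (R3), the tensor $A(y)=xx^{\mathsf T}$ depends linearly on $\Phi(y)$. So $A$ is a symmetric rank-one matrix of quadratic forms in $y$.

By Gauss's lemma, $A=\varphi\,vv^{\mathsf T}$, where $\varphi$ is a form and $v$ is a vector of forms. Either $v$ is constant, or $v$ is linear and $\varphi$ is a positive constant.

In the first case, all $\Phi(y)$ with $y\ne0$ would have the same zero set. This is impossible, since $E_{m_*+1}(T)$ is a nonzero proper subspace of $E_{m_*}(T)$. Hence there is a real linear map $L:E_{m_*}(T)\to E_{m_*}(S)$ with $\Phi\circ L=\Phi$. It maps $E_{m_*+1}(T)$ into $E_{m_*+1}(S)$.

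*Step 3: odd $K$.* Here $E_{m_*+1}=\langle g_b,g_{b+1}\rangle$ with $b=(K-1)/2$. Lemma 11 finishes the proof.

*Step 4: even $K$.* Put $b=K/2$. By (2), $\bar g_a=g_{K-a}/q_n$. So the real vectors of $E_{m_*+1}(S)$ are
$$q_n^{-1/2}\,(t\,g_b+\xi\, g_{b-1}+\bar\xi\, g_{b+1}),\qquad t\in\mathbb R,\ \xi\in\mathbb C,$$
and similarly for $T$. Write $L(t,\xi)=(t_1,\xi_1)$. Frequency $b+k$ gives
$$|tq'_k+\xi q'_{k+1}+\bar\xi q'_{k-1}|=|t_1q_k+\xi_1q_{k+1}+\bar\xi_1q_{k-1}|.\tag{7}$$

At $k=-1$ this says $|\xi_1|=|\xi|$. After reflecting $T$ if necessary, $\xi_1=\mu\xi$ with $|\mu|=1$. The case $k=0$, $\xi=0$ shows that, after replacing $L$ by $-L$ if necessary, $t_1=t+a\xi+\bar a\bar\xi$ for some $a\in\mathbb C$. Setting $\xi=0$ now gives $|q'_k|=|q_k|$ for all $k$.

For $0\le k<K$, square (7) and divide by $|q_k|^2$. The result is a polynomial identity in $t,\xi,\bar\xi$. Substituting $1$ for $\xi$ and $0$ for $\bar\xi$ gives an equality of multisets
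$$\{u'_k,\ 1/\bar u'_{k-1}\}=\{a+\mu u_k,\ a+\mu/\bar u_{k-1}\}.\tag{8}$$
Here $u'_k=q'_{k+1}/q'_k$, and the reciprocals are read as $0$ when $k=0$.

Suppose $a\ne0$. Then (8) at $k=0$ gives $u'_0=a=-\mu u_0$. At $k=1$ it gives $-1/\bar u_0\in\{u_1-u_0,\ 1/\bar u_0-u_0\}$, contradicting (R5).

So $a=0$, and induction in (8) gives $u'_k=\mu u_k$ for $0\le k<K$. Now (4) applies. ∎

**Proof of Theorem 1.** The first bound follows from Lemma 5 and Propositions 7, 10 and 12. It implies the second bound when $K\ge N^{1/7}$.

Let $3\le K<N^{1/7}$. With probability $1-O(K^6/N)$, there is no relation $\sum_{s\in S}n_ss=0$ with integers $n_s$ satisfying $\sum n_s=0$ and $0<\sum|n_s|\le6$. Assume this. Then every product $x_sx_{s'}$ with $s\ne s'$ is an entry of the autocorrelation, so a signal with support $S$ is determined in $\mathbb R^S$ up to sign.

A competing support $T$ satisfies $T-T\supset S-S$. Counting gives $|T|=K$ and $T-T=S-S$. Fix $t_0\in T$, and for $t\ne t_0$ write $t-t_0=s_t-s'_t$ with $s_t,s'_t\in S$. Since $t-t'\in S-S$, any two of the pairs $(s_t,s'_t)$ agree in one coordinate. Hence they all agree in the same coordinate, and $T$ is equivalent to $S$. ∎

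## 7. Prime length

Let $N=p$ be prime and $\delta(S)>K$. This forces $3\le K\le(p-1)/2$.

We use Chebotarëv's theorem that every minor of $(\zeta^{js})$ is nonzero; see [11], whose proof also reduces modulo $p$. Thus any $K$ Fourier coefficients are coordinates on $\mathbb C^S$, and in particular (R1) holds.

If $\Phi(x)=0$, then $\hat x$ has at least $(p+1)/2$ zeros, so $x=0$. Hence $\Phi:\mathbb C^S\to V_S$ and its projectivization are finite morphisms. The same holds for every $K$-element set $T$. Let $d$ be the degree of $\mathbb P(\mathbb C^S)\to\mathbb P(V_S)$.

**Lemma 13.** If $|T|=K$, every linear $L:\mathbb C^T\to\mathbb C^S$ with $\Phi\circ L=\Phi$ is a trivial transformation.

*Proof.* By unique factorization, the form $y\mapsto\widehat{Ly}(j)$ is a multiple of $\hat y(j)$ or of $\hat y(-j)$. Choose $b$ with $2b\equiv K-1\pmod p$. The interval $I=[b-K+2,b-1]$ equals $-I$ modulo $p$. So by (3), $L$ maps $X(T)$ into $X(S)$. By Lemma 11 we may assume that $T=S$ and that $L$ is the identity on $X(S)$.

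For $j\notin I$, Chebotarëv's theorem shows that $\hat y(j)$ is a nonzero form on $X(S)$, independent of $\hat y(-j)$ unless $j=0$. Hence $\widehat{Ly}(j)=\hat y(j)$ on all of $\mathbb C^S$. There are at least $K$ such $j$, so $L$ is the identity. ∎

**Lemma 14.** Let $\mathcal O$ be a discrete valuation ring with fraction field $k$ and residue field $\kappa$. Let $c_1,\dots,c_e\in\mathcal O[\xi_1,\dots,\xi_e]$ have degree at most two, and suppose their reductions satisfy $[\kappa(\xi):\kappa(\bar c)]=2^e$. Then $[k(\xi):k(c)]=2^e$. Moreover, for each field $k(c)\subset F\subset k(\xi)$ there is a field $\kappa(\bar c)\subset\bar F\subset\kappa(\xi)$ with $[\kappa(\xi):\bar F]=[k(\xi):F]$.

*Proof.* The Gauss valuation of $k(\xi)$ has residue field $\kappa(\xi)$. The $\bar c_i$ are algebraically independent. So the $c_i$ are too, and $k(c)$ has residue field $\kappa(\bar c)$. Let $\bar F$ be the residue field of $F$. Residue degrees are at most field degrees, so
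$$2^e=[\kappa(\xi):\bar F]\,[\bar F:\kappa(\bar c)]\le[k(\xi):F]\,[F:k(c)]\le2^e.$$
The last inequality is Bézout's theorem. Equality must therefore hold in both factors. ∎

**Lemma 15.** We have $d\le2$.

*Proof.* Put $e=K-1$, represent $S$ by integers, and work on the hyperplane $\sum x_s=1$. Then $d$ is the degree of its function field over the subfield generated by the autocorrelations $a_x(u)=\sum_sx_sx_{s+u}$. This degree may be computed over $\mathbb Q$.

For $l<p$ let $\mu_l=\sum_sx_ss^l/l!$. Then $\mu_0=1$, and $\mu_1,\dots,\mu_e$ are coordinates over $\mathbb Z_{(p)}$ by Vandermonde's determinant. For $1\le i\le e$ define
$$c_i=\sum_{u=0}^{p-1}a_x(u)\frac{u^{2i}}{(2i)!}\equiv\sum_{l=0}^{2i}(-1)^l\mu_l\mu_{2i-l}\pmod p .$$

Over $\mathbb F_p(\tau)$, use the coordinates $\xi_l=\tau^l\mu_l$ for $l\le e$. For $l>e$, the expression $\tau^l\mu_l$ is a polynomial in $\tau$ and the $\xi$'s that is divisible by $\tau$. So at $\tau=0$, the polynomial $\tau^{2i}c_i$ reduces to the coefficient $c_i^0$ of $z^{2i}$ in $\xi(z)\xi(-z)$, where
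$$\xi(z)=1+\xi_1z+\dots+\xi_ez^e=\prod_{i=1}^e(1+r_iz).$$

The extension $\mathbb F_p(r)/\mathbb F_p(c^0)$ is Galois with group $\{\pm1\}^e\rtimes\mathfrak S_e$, and $\mathbb F_p(\xi)$ is the fixed field of $\mathfrak S_e$. Thus $[\mathbb F_p(\xi):\mathbb F_p(c^0)]=2^e$. The degree of $\mathbb F_p(\xi)$ over any intermediate field is the order of an $\mathfrak S_e$-invariant subgroup of $\{\pm1\}^e$. If such a subgroup contains a nonconstant vector, it contains all even sign changes. So its order is $1$, $2$, $2^{e-1}$ or $2^e$.

Apply Lemma 14 to $\mathbb F_p[\tau]_{(\tau)}$, noting that adjoining $\tau$ does not change degrees. Then apply it to $\mathbb Z_{(p)}$. We obtain
$$d\in\{1,\,2,\,2^{K-2},\,2^{K-1}\}.$$

Since $\delta(S)>K$, a generic $x$ has a nonzero stress $C$. The diagonal of $C$ is constant. If $C$ had rank one, it would be a multiple of $\epsilon\epsilon^{\mathsf T}$ with $\epsilon\in\{\pm1\}^S$. Then $\epsilon^{\mathsf T}x=0$, contradicting genericity.

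So $\dim\mathbb P(\ker C)\le K-3$. By (1), the projective fibre through $x$ is a finite subset of $\mathbb P(\ker C)$ cut out by quadrics. Bézout's theorem gives $d\le2^{K-3}$, and hence $d\le2$. ∎

**Proof of Theorem 2.** Let $\Gamma$ be the group of trivial transformations preserving $\mathbb C^S$. No nonzero translation preserves $S$. So $\Gamma$ is $\{\pm1\}$, or $\{\pm1,\pm R\}$ for a reflection $R$.

Suppose $d=2$. The space $\mathbb P(\mathbb C^S)$ is the normalization of $\mathbb P(V_S)$ in a quadratic extension of its function field. The Galois involution is therefore a regular automorphism of $\mathbb P(\mathbb C^S)$, so it comes from a nonscalar linear map $L$. After rescaling, $\Phi\circ L=\Phi$. Lemma 13 gives $L\in\Gamma$.

Thus, whether $d=1$ or $d=2$, the generic fibres of $\Phi|_{\mathbb C^S}$ are $\Gamma$-orbits. This is condition 1 of Lemma 5. It also shows that $\mathbb C^S/\Gamma$ is the normalization of $V_S$.

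If $R\in\Gamma$, then $K\ge4$, because a symmetric three-element set has $\delta(S)\le3$. As $R$ fixes at most one point of $S$, both of its eigenspaces in $\mathbb C^S$ have dimension at least two. So in every case $\Gamma$ acts freely outside a set of codimension at least two.

Now let $|T|=K$ and $V_T=V_S$. The finite surjection $\mathbb C^T\to V_S$ lifts to a finite map $\mathbb C^T\to\mathbb C^S/\Gamma$. Remove from $\mathbb C^T$ the preimage of the non-free orbits. This preimage has complex codimension at least two, so its complement is simply connected.

On that complement, the map lifts holomorphically to $\mathbb C^S$. By Hartogs' theorem, the lift extends to an entire map $L:\mathbb C^T\to\mathbb C^S$ with $\Phi\circ L=\Phi$. Since $\Phi$ has no nonzero zero on $\mathbb C^S$,
$$\|Ly\|^2\le C_1\|\Phi(y)\|\le C_2\|y\|^2 .$$
By Liouville's theorem, $L$ is linear. Lemma 13 shows that $T$ is equivalent to $S$, which is condition 2 of Lemma 5. ∎

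## 8. Counterexamples and sharpness

**Proof of Theorem 3(i).** Write $N=h\ell$ with $h\ge2$ and $\ell\ge8$. Let
$$H=\ell\mathbb Z_N,\qquad S=\{0,1,3,4\}+H .$$
Then $K=4h\le N/2$. The set $S-S=\{-4,\dots,4\}+H$ has at least $2K$ elements, including $0$. Hence $\delta(S)>K$.

Let $P$ average over translations by $H$, and let $(Rx)_s=x_{4-s}$. Both maps preserve $\mathbb R^S$, so $U=P+R(1-P)$ does too. We have
$$\widehat{Ux}(j)=\begin{cases}\hat x(j),&h\mid j,\\ \zeta^{4j}\hat x(-j),&h\nmid j.\end{cases}$$
So $|\widehat{Ux}|=|\hat x|$ for every real $x$.

However, $U\mathbf 1_{\{0\}}=\mathbf 1_{\{4\}}+(\mathbf 1_H-\mathbf 1_{4+H})/h$ has $2h$ nonzero entries. Thus $U$ differs on $\mathbb R^S$ from each of the finitely many trivial transformations. For generic $x$, the signal $Ux$ is therefore not a trivial transform of $x$. ∎

**Proof of Theorem 3(ii).** We use the degree argument of [7]. Restricted to unit vectors modulo sign, $\Phi$ maps $\mathbb{RP}^{K-1}$ into an affine space of dimension $\lfloor N/2\rfloor\le K-1$.

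If its generic rank is less than $K-1$, its generic fibres are infinite. Otherwise the two dimensions agree. The target is noncompact, so the degree modulo two is zero. In either case, almost every $x$ has a competitor $y\ne\pm x$ in $\mathbb R^S$. Since $S$ has no symmetries, $y$ is not a trivial transform of $x$. ∎

**Proof of Corollary 4.** The support size $K$ satisfies $K/N\to\rho$ in probability. Given $K$, the support is uniform. Given the support, the law of $x$ is absolutely continuous. For $\rho<1/2$, Theorem 1 gives the claim.

For $\rho>1/2$, with probability tending to one we have $K>\lfloor N/2\rfloor+1$. Then $\Phi$ has constant rank less than $K$ near almost every point of $\mathbb R^S$. The set of signals that a given decoder recovers up to a trivial transformation meets each fibre in at most $4N$ points. By the constant rank theorem and Fubini's theorem, this set is null. ∎
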